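\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\fns}{f^{\widehat{\mathfrak{gl}}_N}}
\newcommand{\fell}{f^{\mathrm{ellip}}_N}

\title{Non-Stationary Ruijsenaars Functions at $\kappa=t^{-1/N}$\\
and Transfer Matrices of Macdonald Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

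\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Fukuda, Ohkubo and Shiraishi that
transforms the non-stationary Ruijsenaars function at $\kappa=t^{-1/N}$ into a
multivariate elliptic hypergeometric series. The two sides are traces of two
transfer matrices, each of which computes the same ordinary Macdonald function.
A dimension count shows that the matrices are conjugate. The
Ding--Iohara--Miki algebra, generalized Macdonald functions and $S$-duality are
not needed.

\medskip\noindent
\emph{Key words:} Macdonald function; Ruijsenaars function; transfer matrix
\end{abstract}

\section{Introduction}

Let $N\geq1$, $x=(x_1,\dots,x_N)$ and $s=(s_1,\dots,s_N)$. Shiraishi's
non-stationary Ruijsenaars function \cite{S} is the following sum over
$N$-tuples of partitions:
\begin{gather}\label{eq:ns}
\fns(x,p|s,\kappa|q,t)=\sum_{\lambda^{(1)},\dots,\lambda^{(N)}}
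\prod_{i,j=1}^N
\frac{\sfN^{(j-i|N)}_{\lambda^{(i)},\lambda^{(j)}}(ts_j/s_i|q,\kappa)}
     {\sfN^{(j-i|N)}_{\lambda^{(i)},\lambda^{(j)}}(s_j/s_i|q,\kappa)}
\prod_{i=1}^N\prod_{a\geq1}
\Big(\frac{px_{a+i}}{tx_{a+i-1}}\Big)^{\lambda^{(i)}_a}.
\end{gather}
In this formula the indices of $x$ are read modulo $N$, and
\begin{gather}\label{eq:nek}
\sfN^{(k|N)}_{\lambda,\mu}(u|q,\kappa)=
\prod_{\substack{b\geq a\geq1\\ b-a\equiv k}}
\big(uq^{\lambda_{b+1}-\mu_a}\kappa^{b-a};q\big)_{\lambda_b-\lambda_{b+1}}
\prod_{\substack{b\geq a\geq1\\ b-a\equiv-k-1}}
\big(uq^{\lambda_a-\mu_b}\kappa^{a-b-1};q\big)_{\mu_b-\mu_{b+1}},
\end{gather}
with congruences modulo $N$. Fukuda, Ohkubo and Shiraishi \cite{FOS} discovered
that at $\kappa=t^{-1/N}$ this function is an elliptic hypergeometric series.
To state their result, put
\[
\Gamma(z;q,p)=\frac{(qp/z;q,p)_\infty}{(z;q,p)_\infty},\qquad
\Theta(z)_n=\frac{\Gamma(q^nz;q,p)}{\Gamma(z;q,p)}
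=\prod_{r=0}^{n-1}(q^rz;p)_\infty(pq^{-r}/z;p)_\infty .
\]

\begin{Definition}
Let $\mathsf M_N$ be the set of arrays $\theta=(\theta_{ik})_{1\leq i<k\leq N}$
of nonnegative integers. With $y_{ik}=q^{-\sum_{a>k}\theta_{ia}}x_i$, set
\begin{gather}
c(\theta;x,p)=\prod_{k=2}^N\Bigg(
\prod_{1\leq i<j\leq k}
\frac{\Theta(qy_{jk}/ty_{ik})_{\theta_{ik}}}{\Theta(qy_{jk}/y_{ik})_{\theta_{ik}}}
\prod_{1\leq i\leq j<k}
\frac{\Theta(ty_{j,k-1}/y_{ik})_{\theta_{ik}}}{\Theta(y_{j,k-1}/y_{ik})_{\theta_{ik}}}
\Bigg),\label{eq:c}\\
\fell(s;x|q,t,p)=\sum_{\theta\in\mathsf M_N}c(\theta;x,p)
\prod_{1\leq i<k\leq N}(s_k/s_i)^{\theta_{ik}}.\nonumber
\end{gather}
\end{Definition}

The coefficient \eqref{eq:c} is written
$c^{\mathrm{ellip}}_N(\theta;x|q,q/t,p)$ in \cite{FOS}.

\begin{Theorem}[{\cite[Section 3.2]{FOS}}]\label{thm:main}
Let $N\geq1$, $x'_k=p^{-k/N}x_k$ and $s'_k=t^{k/N}s_k$. Then
\begin{gather}\label{eq:main}
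\fns\big(x',p^{1/N}|s',t^{-1/N}|q,t\big)=\mathfrak C\,\fell(s;x|q,t,p)
\end{gather}
as formal power series over $\mathbb Q(q,t)$ in $s_{i+1}/s_i$, $x_{i+1}/x_i$
$(1\leq i<N)$ and $px_1/x_N$, where
\[
\mathfrak C=
\left(\frac{(pq/t;q,p)_\infty}{(p;p)_\infty(pt;q,p)_\infty}\right)^N
\prod_{1\leq i<j\leq N}\frac{\Gamma(tx_j/x_i;q,p)}{\Gamma(qx_j/x_i;q,p)}
\frac{(ts_j/s_i;q)_\infty}{(qs_j/s_i;q)_\infty}.
\]
\end{Theorem}

The proof in \cite{FOS}, which is the only one we know of, realizes the two
sides as traces of intertwiners of the Ding--Iohara--Miki algebra; see also
\cite{AKMM} for this picture. The traces are matched by the $S$-duality formula
of \cite{FOS0}, which gives all matrix elements of the relevant operator in the
basis of generalized Macdonald functions. That formula rests in turn on an
explicit construction of the basis, on analytic properties of Macdonald
functions, and on the Kajihara--Noumi transformation.

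We observe that a comparison of traces requires only the \emph{existence} of a
change of basis, and that existence follows by counting dimensions. Let $f_n$
be the ordinary Macdonald function of $n\gg N$ variables, with spectral
parameters satisfying $s_{i+N}=s_i/t$. The argument has three steps.
\begin{enumerate}
\item The series defining $f_n$ is a matrix element of a product of transfer
matrices $\sfT$, one for every $N$ variables. The $p$-trace of $\sfT$ is the
left-hand side of \eqref{eq:main}.
\item A partial fraction identity gives a second expression for $f_n$, with
another transfer matrix $\sfV$. The $p$-trace of $\sfV$ is the right-hand side
of \eqref{eq:main}.
\item In each degree the two state spaces have the same dimension, and $f_n$
cannot be factored through a smaller space. Hence $\sfT$ and $\sfV$ are
conjugate.
\end{enumerate}
Besides the $q$-binomial theorem, the only result we quote is that $f_n$
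satisfies Macdonald's difference equation (Fact~\ref{fact:eigen}). In
particular we do not assume the bispectral duality of \cite{NS}, which is the
case $p=0$ of the theorem. All series are formal, and all $N\geq1$ are treated
at once.

Several ingredients have a history. The view of \eqref{eq:main} as an equality
of two traces is due to \cite{FOS}, and $\sfV$ is a matrix form of the product
of screened vertex operators used there. For $N=1$, trace arguments in
\cite{CNO,RW} give a summation formula with arbitrary $\kappa$; that separate
result is rederived in \cite{FOS} and is not discussed here. The rewriting of
\eqref{eq:ns} in Step~1 is a form of \cite[Theorem~3.2]{LNS}. Step~2 follows
the method of iterated kernel transforms \cite{AOS,MN,NS}, and is a variant of
the relation between screened vertex operators and Macdonald functions found
in \cite{FOS0}. The linear algebra in Step~3 is the classical uniqueness
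argument for minimal linear representations of a series \cite{Sch}. What is new
here is the use of that argument in place of $S$-duality. We prove each of
these ingredients in the form in which it is needed.

Section~\ref{sec:T} introduces $f_n$ and $\sfT$. Section~\ref{sec:proof}
constructs $\sfV$, compares it with $\sfT$, and evaluates its trace.
Appendix~\ref{sec:app} contains the reindexing of the Nekrasov factors.

\subsection*{Notation}

We abbreviate $(z)_n=(z;q)_n$ and $(z)_\infty=(z;q)_\infty$. For an expression
$X$, let $X^{[r]}$ be obtained by raising every variable, including $q$, $t$
and $p$, to the $r$-th power. Put $\Exp[X]=\exp\sum_{r\geq1}X^{[r]}/r$.
Infinite products are understood through
\[
(z)_\infty=\Exp\Big[\frac{-z}{1-q}\Big],\qquad
(z;p)_\infty=(1-z)\Exp\Big[\frac{-pz}{1-p}\Big],\qquad
(z;q,p)_\infty=\Exp\Big[\frac{-z}{(1-q)(1-p)}\Big].
\]
A bar inverts $q$, $t$ and all $x_i$. We set
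\[
\omega=\frac{1-t}{1-q},\qquad\text{so that}\qquad
\bar\omega=\frac{q/t-q}{1-q},\qquad
1-\omega-\bar\omega=\frac{t-q/t}{1-q}.
\]
Only ratios of the $s_i$ occur in the theorem, so we take $s_1=1$. Our
coefficient ring is $\cS=\mathbb Q(q,t)[[s_2/s_1,\dots,s_N/s_{N-1}]]$. From now
on $s_i$ is defined for all $i\in\mathbb Z$ by
\begin{gather}\label{eq:per}
s_{i+N}=s_i/t .
\end{gather}
The \emph{color} of $i$ is the number $[i]\in\{1,\dots,N\}$ congruent to $i$
modulo $N$. The operator $T_{q,x_i}$ replaces $x_i$ by $qx_i$.

\section{Macdonald functions and transfer matrices}\label{sec:T}

\subsection{Asymptotically free eigenfunctions}

\begin{Definition}
A \emph{row of level $k$} is a finitely supported sequence $d=(d_i)_{i\leq k}$
of nonnegative integers. Its size is $|d|=\sum_id_i$. Let $d$ and $e$ be rows
of levels $k-1$ and $k$. If $d_i\geq e_i$ for all $i<k$, put
\begin{gather}\label{eq:psi}
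\psi_k(d,e)=
\prod_{i<j\leq k}
\frac{(q^{1+e_i-e_j}s_j/ts_i)_{d_i-e_i}}{(q^{1+e_i-e_j}s_j/s_i)_{d_i-e_i}}
\prod_{i\leq j<k}
\frac{(q^{e_i-d_j}ts_j/s_i)_{d_i-e_i}}{(q^{e_i-d_j}s_j/s_i)_{d_i-e_i}},
\end{gather}
and otherwise put $\psi_k(d,e)=0$. For independent variables $x_1,\dots,x_n$,
define
\begin{gather}\label{eq:fn}
f_n(x_1,\dots,x_n)=\sum_{d^1,\dots,d^{n-1}}\ \prod_{k=1}^n
\psi_k(d^{k-1},d^k)\,x_k^{|d^{k-1}|-|d^k|},
\end{gather}
where $d^k$ runs over the rows of level $k$, and $d^0$, $d^n$ are zero.
\end{Definition}

No denominator in \eqref{eq:psi} vanishes, because $s_j/s_i$ is not a power of
$q$ for $j\neq i$. Apart from constants, \eqref{eq:psi} is a product of factors
$(1-c\zeta)/(1-c'\zeta)$ with $\zeta=s_{[j]}/s_{[i]}$ and
$c,c'\in\mathbb Q(q,t)^\times$, so it belongs to $\cS$. Thus
$f_n\in\cS[[x_2/x_1,\dots,x_n/x_{n-1}]]$, with constant term~$1$. In terms of
$\theta_{ik}=d^{k-1}_i-d^k_i$, it is the series $p_n(x;s|q,q/t)$ of \cite{NS}.

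\begin{Notation}
For a finite set $I\subset\mathbb Z$ and variables $x=(x_i)_{i\in I}$, write
\[
A_i(x;\tau)=\prod_{l\in I,\ l<i}\frac{1-\tau x_i/x_l}{1-x_i/x_l}
\prod_{l\in I,\ l>i}\frac{1-x_l/\tau x_i}{1-x_l/x_i},\qquad
D_I(\tau)=\sum_{i\in I}s_iA_i(x;\tau)T_{q,x_i}.
\]
\end{Notation}

\begin{Fact}[{\cite[Theorem 1.3]{NS}, \cite{BFS}}]\label{fact:eigen}
For $I=\{1,\dots,n\}$ one has $D_I(q/t)f_n=(s_1+\dots+s_n)f_n$.
\end{Fact}

This is Macdonald's tableau formula \cite[Chapter VI, (7.13$'$)]{M} with the
partition continued to generic values. The references prove it for independent
$s_1,\dots,s_n$, and it specializes to \eqref{eq:per} since no denominator
vanishes.

The equation has only one solution with constant term $1$. Indeed, it expresses
$\sum_is_i(q^{\mu_i}-1)$ times the coefficient of $x^\mu$ through lower
coefficients. This factor is nonzero for $\mu\neq0$, because the $s_i$ are
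linearly independent over $\mathbb Q(q)$.

\subsection{The transfer matrix and its trace}

Call a row $d$ of level $k$ \emph{admissible} if $d_i\leq d_{i+N}$ whenever
$i+N\leq k$. The entries of a given color then form a partition. So the
admissible rows of a fixed level and of size $m$ correspond to the $N$-tuples
of partitions of total size $m$.

\begin{Lemma}\label{lem:adm}
If $e$ is admissible and $\psi_k(d,e)\neq0$, then $d$ is admissible.
\end{Lemma}

\begin{proof}
Let $j=i+N<k$. Since $ts_j/s_i=1$, the numerator of \eqref{eq:psi} contains
$(q^{e_i-d_j})_{d_i-e_i}$. We have $e_i\leq e_j\leq d_j$, so this factor
vanishes if $d_i>d_j$.
\end{proof}

We identify rows of levels $k$ and $k+N$ by translating the indices. By
\eqref{eq:per}, this identifies $\psi_{k+N}$ with $\psi_k$.

\begin{Definition}
For admissible rows $d,e$ of level $0$ and size $m$, put
\[
\sfT^{(m)}(x_1,\dots,x_N)_{d,e}=\sum_{d^1,\dots,d^{N-1}}\ \prod_{k=1}^N
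\psi_k(d^{k-1},d^k)\,x_k^{|d^{k-1}|-|d^k|}\qquad(d^0=d,\ d^N=e).
\]
\end{Definition}

The entries of this finite matrix lie in
$(x_1/x_N)^m\cS[[x_2/x_1,\dots,x_N/x_{N-1}]]$.

\begin{Proposition}\label{prop:T}
The left-hand side of \eqref{eq:main} equals
$\sum_{m\geq0}p^m\tr\sfT^{(m)}(x)$.
\end{Proposition}

The two sums agree term by term; see Appendix~\ref{sec:app}.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{A second expression for Macdonald functions}

For $\theta\in\mathbb Z$ define
\[
\rho(\theta;v)=\frac{(tv)_\infty}{(qv)_\infty}
\frac{(q/t)_\theta}{(q)_\theta}(tv)^\theta\quad(\theta\geq0),\qquad
\rho(\theta;v)=0\quad(\theta<0).
\]
The $q$-binomial theorem says that $\sum_\theta\rho(\theta;v)=1$.

\begin{Definition}
Attach to each variable $x_i$ nonnegative integers $\theta_{ik}$
$([i]<k\leq N)$, and put
\[
y_{ik}=q^{-\sum_{a>k}\theta_{ia}}x_i,\quad \bar y_{ik}=1/y_{ik}
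\quad([i]\leq k\leq N),\qquad
y_{ik}=\bar y_{ik}=0\quad(k<[i]).
\]
Let $\EE$ denote summation over all the $\theta_{ik}$ with the weight
$\prod_{i,k}\rho(\theta_{ik};s_k/s_{[i]})$. Set
\[
B_{ij}=\sum_{k,l=1}^N\bar y_{ik}C_{kl}\,y_{jl},
\]
where $C$ is the tridiagonal $N\times N$ matrix with
\[
C_{k,k-1}=\omega,\qquad C_{k-1,k}=\bar\omega,\qquad
C_{kk}=\delta_{k,N}-\omega-\bar\omega .
\]
\end{Definition}

The sum $\EE$ converges coefficientwise in $\cS$, since $v^\theta$ divides
$\rho(\theta;v)$. Note that $\det C\neq0$: at $q=0$ the matrix is triangular,
with diagonal $(t-1,\dots,t-1,t)$.

\begin{Proposition}\label{prop:free}
For every $n$,
$f_n(x_1,\dots,x_n)=\EE\,\Exp\big[\sum_{1\leq i<j\leq n}B_{ij}\big]$.
\end{Proposition}

We will add the colors one at a time. Let
$I_k=\{i\mid 1\leq i\leq n,\ [i]\leq k\}$. Fix $1\leq k\leq N$, and write
$I=I_k$, $J=I_{k-1}$ and $v_i=s_k/s_{[i]}$ for $i\in I$. For $x=(x_i)_{i\in I}$
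and $y=(q^{-\theta_j}x_j)_{j\in J}$ with $\theta\in\mathbb Z^J$, define
\[
K(x,y)=\prod_{j\in J}\rho(\theta_j;v_j)
\prod_{\substack{i\in I,\ j\in J\\ i<j}}\Exp[\omega y_j/x_i]
\prod_{\substack{i\in I,\ j\in J\\ i>j}}\Exp[\bar\omega x_i/y_j].
\]
In the next lemma $T_{q,x_j}$ keeps $y$ fixed and $T_{q,y_j}^{-1}$ keeps $x$
fixed, so each of them raises $\theta_j$ by one.

\begin{Lemma}\label{lem:kernel}
For all $\theta\in\mathbb Z^J$,
\[
D_I(t)K=\sum_{j\in J}s_jA_j(y;1/t)\,T_{q,y_j}^{-1}K
+\Big(\sum_{i\in I\setminus J}s_i\Big)K .
\]
\end{Lemma}

\begin{proof}
For independent $x_i$ and $y_j$, put
\[
b_{ij}=\frac{qx_i-ty_j}{qx_i-y_j},\qquad
P_i=\prod_{l\in I\setminus\{i\}}\frac{tx_i-x_l}{x_i-x_l}\prod_{j\in J}b_{ij},
\qquad
Q_j=\prod_{l\in J\setminus\{j\}}\frac{y_j-ty_l}{y_j-y_l}\prod_{i\in I}b_{ij}.
\]
The form
$\frac{dz}{z}\prod_{i\in I}\frac{tz-x_i}{z-x_i}\prod_{j\in J}\frac{qz-ty_j}{qz-y_j}$
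has residues $(t-1)P_i$, $(1-t)Q_j$, $t^{|J|}$ and $-t^{|I|}$ at $x_i$,
$y_j/q$, $0$ and $\infty$. Therefore
\begin{gather}\label{eq:pf}
\sum_{i\in I}P_i=\sum_{j\in J}Q_j+\frac{t^{|I|}-t^{|J|}}{t-1}.
\end{gather}

Each of the shifts $x_i\mapsto qx_i$ and $y_j\mapsto y_j/q$ multiplies the
factor of $K$ belonging to $(i,j)$ by $b_{ij}$ if $i<j$, by $v_jb_{jj}$ if
$i=j$, and by $b_{ij}/t$ if $i>j$. Also $v_i=1$ for $i\notin J$. Hence
\begin{align*}
A_i(x;t)T_{q,x_i}K&=v_i\,t^{-\#\{l\in I\mid l>i\}-\#\{l\in J\mid l<i\}}P_iK,\\
A_j(y;1/t)T_{q,y_j}^{-1}K&=v_j\,t^{-\#\{l\in I\mid l>j\}-\#\{l\in J\mid l<j\}}Q_jK.
\end{align*}
By \eqref{eq:per}, $s_iv_i=s_kt^{-\#\{l\in I\setminus J\mid l<i\}}$ for every
$i\in I$. After multiplication by $s_i$ and $s_j$, the two expressions
therefore become $s_kt^{1-|I|}P_iK$ and $s_kt^{1-|I|}Q_jK$. Finally,
\[
s_kt^{1-|I|}\frac{t^{|I|}-t^{|J|}}{t-1}
=s_k\sum_{r=0}^{|I|-|J|-1}t^{-r}=\sum_{i\in I\setminus J}s_i .
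\]
So the lemma is \eqref{eq:pf} multiplied by $s_kt^{1-|I|}K$.

The only denominator that can vanish is that of $b_{jj}$, at $\theta_j=-1$. To
include this case, put
$\rho_j^*=\rho(\theta_j+1;v_j)/\big(v_j(t-q^{\theta_j+1})\big)$. For every
integer $\theta_j$ we have
\[
\rho(\theta_j;v_j)=(1-q^{\theta_j+1})\rho_j^*,\qquad
\rho(\theta_j+1;v_j)=v_j(t-q^{\theta_j+1})\rho_j^* .
\]
It thus suffices to multiply \eqref{eq:pf} by $\prod_j(1-qx_j/y_j)$ before
substituting $y_j=q^{-\theta_j}x_j$, and afterwards by
$s_kt^{1-|I|}\prod_j\rho_j^*$ and the remaining factors of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
With products over $I$ and over $J$ respectively, put
\[
G(x)=\prod_{i<j}\frac{(qx_j/tx_i)_\infty}{(tx_j/x_i)_\infty},\qquad
\Delta(y)=\prod_{i<j}(1-y_j/y_i).
\]
Comparing the factors for each pair of variables gives
\begin{gather}\label{eq:gauge}
D_I(q/t)\circ G=G\circ D_I(t),\qquad
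T_{q,y_j}\big(\Delta(y)A_j(y;1/t)\big)=\Delta(y)A_j(y;q/t).
\end{gather}
Define series $F_k$ in the variables $(x_i)_{i\in I_k}$ by $F_0=1$ and
\begin{gather}\label{eq:rec}
F_k(x)=G(x)\sum_{\theta\in\mathbb Z^J}K(x,y)\Delta(y)F_{k-1}(y).
\end{gather}
They have constant term $1$, because $\sum_\theta\rho(\theta;v)=1$.

We claim that $D_{I_k}(q/t)F_k=\big(\sum_{i\in I_k}s_i\big)F_k$. Use the first
relation in \eqref{eq:gauge}. After a shift of $\theta$, the operator $D_I(t)$
acts on the sum in \eqref{eq:rec} through $K$ alone, and
Lemma~\ref{lem:kernel} applies. Then shift $y_j\mapsto qy_j$ in the term
containing $T_{q,y_j}^{-1}K$ and use the second relation in \eqref{eq:gauge}.
The result is
\[
D_I(q/t)F_k=G(x)\sum_{\theta\in\mathbb Z^J}K(x,y)\Delta(y)
\Big(\Big(D_J(q/t)+\sum_{i\in I\setminus J}s_i\Big)F_{k-1}\Big)(y),
\]
and the claim follows by induction on $k$. By Fact~\ref{fact:eigen} and
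uniqueness, $F_N=f_n$.

Now iterate \eqref{eq:rec}; the argument of $F_k$ is $(y_{ik})_{i\in I_k}$. The
factors $\rho$ make up $\EE$. A pair $i<j$ receives
\begin{align*}
&\Exp[(1-\omega-\bar\omega)\bar y_{ik}y_{jk}]&&\text{from $G$, for }1\leq k\leq N,\\
&\Exp[-\bar y_{ik}y_{jk}]&&\text{from $\Delta$, for }1\leq k<N,\\
&\Exp[\omega\bar y_{ik}y_{j,k-1}+\bar\omega\bar y_{i,k-1}y_{jk}]
&&\text{from $K$, for }1<k\leq N.
\end{align*}
Their product is $\Exp[B_{ij}]$.
\end{proof}

\subsection{Conjugacy of the two transfer matrices}

\begin{Notation}
Let $u$ be a block of consecutive variables whose first member has color $1$,
and identify it with its set of indices. For $r\geq1$ and $1\leq l\leq N$, put
\[
Z(u)=\Exp\Big[\sum_{i<j\text{ in }u}B_{ij}\Big],\qquad
\alpha_{r,l}(u)=\sum_{j\in u}y_{jl}^r,\qquad
\beta_{r,l}(u)=\frac1r\sum_{i\in u}\sum_{k=1}^N\bar y_{ik}^{\,r}C_{kl}^{[r]}.
\]
For two blocks $u$ and $w$ we then have
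\begin{gather}\label{eq:ab}
\sum_{l=1}^N\beta_{r,l}(u)\alpha_{r,l}(w)
=\frac1r\sum_{i\in u,\ j\in w}B_{ij}^{[r]}.
\end{gather}
A dot denotes summation over $(r,l)$. Multi-indices $\mu=(\mu_{r,l})$ are
finitely supported and have weight $\|\mu\|=\sum r\mu_{r,l}$.
\end{Notation}

Reading $\mu_{r,l}$ as the multiplicity of the part $r$ in the $l$-th
partition, we see that \emph{there are as many multi-indices of weight $m$ as
admissible rows of size $m$}.

\begin{Definition}
Let $x=(x_1,\dots,x_N)$, and let $\eta=(\eta_{r,l})$ be indeterminates. Define
$M_{\mu\nu}$ and the matrix $\sfV^{(m)}(x)$ by
\[
e^{\eta\cdot\alpha(x)}\big(\eta+\beta(x)\big)^\nu=\sum_\mu\eta^\mu M_{\mu\nu},
\qquad
\sfV^{(m)}(x)_{\mu\nu}=\EE\big(Z(x)M_{\mu\nu}\big)\quad(\|\mu\|=\|\nu\|=m).
\]
\end{Definition}

\begin{Proposition}\label{prop:conj}
The matrices $\sfT^{(m)}(x)$ and $\sfV^{(m)}(x)$ are conjugate by an invertible
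matrix over $\cS$.
\end{Proposition}

\begin{proof}
Put $n=N(m+1)$, and take variables $u=(u_1,\dots,u_n)$ and $w=(w_1,\dots,w_n)$.
Let $H_0$ and $H_1$ be the parts of
\[
f_{2n}(u,w)\qquad\text{and}\qquad f_{2n+N}(u,x,w)
\]
that are homogeneous of degree $-m$ in $u$ and of degree $m$ in $w$. We factor
them in two ways.

First use \eqref{eq:fn}. The last row is zero, so by Lemma~\ref{lem:adm} all
rows in a nonzero term are admissible. The degrees in $u$ and $w$ prescribe
that the rows between the blocks have size $m$. Cutting the sum at these rows
and using $\psi_{k+N}=\psi_k$, we obtain
\begin{gather}\label{eq:fac1}
H_0=\sum_dL_d(u)R_d(w),\qquad
H_1=\sum_{d,e}L_d(u)\,\sfT^{(m)}(x)_{d,e}\,R_e(w).
\end{gather}
Here $d,e$ run over the admissible rows of size $m$. The series $L_d$ and $R_d$
are the sums over the rows before and after the cut, and they are the same in
both formulas.

Next use Proposition~\ref{prop:free}. Together with \eqref{eq:ab}, it gives
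\begin{align*}
f_{2n}(u,w)&=\EE\big(Z(u)Z(w)\,e^{\beta(u)\cdot\alpha(w)}\big),\\
f_{2n+N}(u,x,w)&=\EE\big(Z(u)Z(x)Z(w)\,e^{\beta(u)\cdot\alpha(x)}
e^{(\beta(u)+\beta(x))\cdot\alpha(w)}\big).
\end{align*}
The weight in $\EE$ is a product over the three blocks. Put
\[
L'_\mu(u)=\EE\big(Z(u)\beta(u)^\mu\big),\qquad
R'_\mu(w)=\EE\big(Z(w)\alpha(w)^\mu/\mu!\big).
\]
These series are homogeneous of degrees $-\|\mu\|$ and $\|\mu\|$. Expanding the
exponentials, we find, with $\|\mu\|=\|\nu\|=m$,
\begin{gather}\label{eq:fac2}
H_0=\sum_\mu L'_\mu(u)R'_\mu(w),\qquad
H_1=\sum_{\mu,\nu}L'_\mu(u)\,\sfV^{(m)}(x)_{\mu\nu}\,R'_\nu(w).
\end{gather}

Reduce modulo the maximal ideal of $\cS$. Only the term with all
$\theta_{ik}=0$ survives in $\EE$, and it has weight $1$. For each $r$, the
vector $(\alpha_{r,l}(w))_l$ then becomes an invertible linear transform of the
vector of power sums $\big(\sum_{[j]=l}w_j^r\big)_l$. Since
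$\det C^{[r]}\neq0$, the vector $(\beta_{r,l}(u))_l$ likewise becomes an
invertible linear transform of $\big(\sum_{[i]=l}u_i^{-r}\big)_l$. Each color
occurs $m+1$ times in $u$ and in $w$, so these power sums with $r\leq m$ are
algebraically independent. Moreover, $Z(u)$ and $Z(w)$ are invertible series.
Hence the reductions of the $L'_\mu$ are linearly independent over
$\mathbb Q(q,t)$, and so are those of the $R'_\mu$.

For each of the two families, some maximal minor of the matrix of coefficients
is therefore a unit of $\cS$. Inverting it gives functionals $\ell_\mu$ and
$\ell^*_\mu$, each a finite $\cS$-linear combination of coefficient
extractions, such that
\[
\ell_\mu(L'_\nu)=\ell^*_\mu(R'_\nu)=\delta_{\mu,\nu}.
\]
Put $\mathsf L=(\ell_\mu(L_d))_{\mu,d}$ and
$\mathsf R=(\ell^*_\nu(R_d))_{d,\nu}$. Applying $\ell_\mu$ in $u$ and
$\ell_\nu^*$ in $w$ to \eqref{eq:fac1} and \eqref{eq:fac2} yields
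\[
\mathsf L\,\mathsf R=1,\qquad
\mathsf L\,\sfT^{(m)}(x)\,\mathsf R=\sfV^{(m)}(x).
\]
The matrices $\mathsf L$ and $\mathsf R$ are square, so
$\mathsf R=\mathsf L^{-1}$.
\end{proof}

\subsection{The trace as an elliptic hypergeometric series}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:T} and~\ref{prop:conj}, the left-hand side of
\eqref{eq:main} is $\sum_mp^m\tr\sfV^{(m)}(x)$. The coefficient of $\eta^a$ in
$e^{\eta\alpha}(\eta+\beta)^a$ is $\sum_h\binom ah(\alpha\beta)^h/h!$, and
\[
\sum_{a\geq0}z^a\sum_h\binom ah\frac{(\alpha\beta)^h}{h!}
=\frac1{1-z}\exp\Big(\frac{z\alpha\beta}{1-z}\Big).
\]
Apply this to each pair $(r,l)$ with $z=p^r$, and use \eqref{eq:ab}. We get
\begin{gather}\label{eq:trace}
\sum_{m\geq0}p^m\tr\sfV^{(m)}(x)=
\EE\,\Exp\Bigg[\sum_{1\leq i<j\leq N}B_{ij}
+\frac p{1-p}\Big(N+\sum_{i,j=1}^NB_{ij}\Big)\Bigg].
\end{gather}
Here $\EE$ is a sum over $\theta\in\mathsf M_N$. We show that its terms are
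those of $\mathfrak C\fell$.

For $i\leq j$, consider the factors with these indices in $c(\theta;x,0)$. They
form a ratio of products of binomials $1-z$. Let $\chi_{ij}$ be the sum of the
monomials $z$ in the denominator minus the sum of those in the numerator. Since
$q^{\theta_{ik}}\bar y_{ik}=\bar y_{i,k-1}$, we have
\begin{align*}
\chi_{ij}&=\omega\sum_{k=j+1}^Ny_{j,k-1}(\bar y_{ik}-\bar y_{i,k-1})
+\bar\omega\sum_{k=j}^Ny_{jk}(\bar y_{i,k-1}-\bar y_{ik})\qquad(i<j),\\
\chi_{ii}&=\omega\sum_{k=i+1}^N(q^{-\theta_{ik}}-1).
\end{align*}
We use
$(z;p)_\infty(p/z;p)_\infty=(1-z)\Exp\big[-\frac p{1-p}(z+z^{-1})\big]$ and,
for the factors with $i=j$,
$(tq^{-\theta})_\theta/(q^{-\theta})_\theta=t^\theta(q/t)_\theta/(q)_\theta$.
This gives
\begin{gather}\label{eq:cexp}
c(\theta;x,p)=\prod_{i<k}t^{\theta_{ik}}
\frac{(q/t)_{\theta_{ik}}}{(q)_{\theta_{ik}}}\cdot
\Exp\Bigg[\sum_{i<j}\chi_{ij}
+\frac p{1-p}\sum_{i\leq j}(\chi_{ij}+\bar\chi_{ij})\Bigg].
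\end{gather}
On the other hand, the definition of $C$ shows that
\[
B_{ij}=\chi_{ij}+(1-\omega)\frac{x_j}{x_i}\quad(i<j),\qquad
B_{ji}=\bar B_{ij},\qquad
B_{ii}=\chi_{ii}+\bar\chi_{ii}+1-\omega-\bar\omega .
\]
Hence the argument of $\Exp$ in \eqref{eq:trace} exceeds the one in
\eqref{eq:cexp} by
\[
\frac{Np\,(2-\omega-\bar\omega)}{1-p}
+\sum_{i<j}\frac{(1-\omega)x_j/x_i+p(1-\bar\omega)x_i/x_j}{1-p}.
\]
This does not depend on $\theta$, and its $\Exp$ is
\[
\left(\frac{(pq/t;q,p)_\infty}{(p;p)_\infty(pt;q,p)_\infty}\right)^N
\prod_{i<j}\frac{\Gamma(tx_j/x_i;q,p)}{\Gamma(qx_j/x_i;q,p)}.
\]
The weight $\prod_{i<k}\rho(\theta_{ik};s_k/s_i)$ supplies the remaining factor
$\prod_{i<k}(ts_k/s_i)_\infty/(qs_k/s_i)_\infty$ of $\mathfrak C$, the product
in front of $\Exp$ in \eqref{eq:cexp}, and the monomial
$\prod_{i<k}(s_k/s_i)^{\theta_{ik}}$. Thus \eqref{eq:trace} equals
$\mathfrak C\,\fell(s;x|q,t,p)$.
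\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:T}}\label{sec:app}

Given an $N$-tuple of partitions, set $\lambda^{(i+N)}=\lambda^{(i)}$ and
\[
d^k_i=\lambda^{(i)}_{k-i+1}\quad(i\leq k),\qquad
\theta_{ik}=d^{k-1}_i-d^k_i\quad(i<k).
\]
This is a bijection onto the families of rows $(d^k)_{k\in\mathbb Z}$ with
$d^{k+N}_{i+N}=d^k_i$ and $d^{k-1}_i\geq d^k_i$. The rows of such a family are
admissible, because $d^k_i=d^{k+N}_{i+N}\leq d^k_{i+N}$. So these families
index the terms of $\sum_mp^m\tr\sfT^{(m)}(x)$, with $m=|d^0|$.

Put $\kappa=t^{-1/N}$. By \eqref{eq:per}, the sequence $s'_i=t^{i/N}s_i$ is
$N$-periodic, and $\kappa^{j-i}s'_j/s'_i=s_j/s_i$ for all integers $i,j$. We
reindex the two products in \eqref{eq:nek} as follows.
\begin{itemize}
\item In the first product of
$\sfN^{(j-i|N)}_{\lambda^{(i)},\lambda^{(j)}}(us'_j/s'_i)$, put $k=i+b$ and
replace $j$ by the congruent integer $i+b-a$.
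\item In the second product of
$\sfN^{(i-j|N)}_{\lambda^{(j)},\lambda^{(i)}}(us'_i/s'_j)$, put $k=i+b$ and
replace $j$ by the congruent integer $i+b-a+1$.
\end{itemize}
The outcome is
\[
\prod_{i,j=1}^N
\sfN^{(j-i|N)}_{\lambda^{(i)},\lambda^{(j)}}(us'_j/s'_i|q,\kappa)
=\prod_{i\leq j<k}\big(uq^{d^k_i-d^{k-1}_j}s_j/s_i\big)_{\theta_{ik}}
\prod_{i<j\leq k}\big(uq^{d^k_j-d^{k-1}_i}s_i/s_j\big)_{\theta_{ik}},
\]
where the triples $(i,j,k)$ on the right are taken modulo simultaneous
translation by $N$. Divide the value at $u=t$ by the value at $u=1$. In the
second product, use
\[
\frac{(tq^{-\theta}/z)_\theta}{(q^{-\theta}/z)_\theta}
=t^\theta\frac{(qz/t)_\theta}{(qz)_\theta},\qquad
z=q^{d^k_i-d^k_j}s_j/s_i,\quad\theta=\theta_{ik}.
\]
Choosing representatives with $1\leq k\leq N$, we obtain
$\prod_{k=1}^N\psi_k(d^{k-1},d^k)$ times $t$ to the power
\[
\sum_{i=1}^N\sum_{k>i}(k-i)\theta_{ik}=\sum_{i=1}^N|\lambda^{(i)}|.
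\]
This cancels the power of $t$ in the last product of \eqref{eq:ns}. After the
substitution $(x,p)\mapsto(x',p^{1/N})$, what remains of that product is
\[
(px_1/x_N)^{|d^N|}\prod_{k=1}^{N-1}(x_{k+1}/x_k)^{|d^k|}
=p^{|d^0|}\prod_{k=1}^Nx_k^{|d^{k-1}|-|d^k|}.
\]
We have arrived at the corresponding term of $\sum_mp^m\tr\sfT^{(m)}(x)$.
\qed

\end{document}
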